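\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newenvironment{namedalg}[1]
  {\algorithm[H]\renewcommand{\thealgorithm}{\textnormal{#1}}\caption{}}
  {\endalgorithm}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{thmD}{Theorem 4}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pf}{\par\noindent\emph{Proof.} }
\newcommand{\done}[1]{\hfill$\square$ (#1)\par\medskip}

\title{Optimal Regret for Profit Maximization\\ from Revealed Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A merchant repeatedly prices $n$ divisible goods for a consumer who has a fixed budget and an unknown linear utility function, and he observes only what she buys. Amin, Cummings, Dworkin, Kearns and Roth achieved total regret $O(n^2\log(1/\delta))$ when all values are positive multiples of $\delta$. They asked whether this assumption can be removed, and whether profit can be kept nearly optimal during learning. We answer both questions by determining the minimax regret up to a constant factor. Over $T$ rounds it is $\Theta(n\log\log T)$ for arbitrary positive values, and $\Theta(n\log\log\min\{T,1/\delta\})$ for discretized values.

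The upper bound comes from an efficient deterministic algorithm that does not know $T$ and allows the consumer to break ties adversarially. The lower bound holds for randomized algorithms.
\end{abstract}

\section{Introduction}

We study how quickly a merchant can learn to maximize profit from \emph{revealed preferences}, that is, from purchases alone. We use the price-setting model of Amin et al.~\cite{ACDKR}. In each round the merchant posts a price in $[0,1]$ for each of $n$ goods. A consumer with values $v_1,\dots,v_n$ and budget $B$ then buys an affordable bundle of greatest value. The merchant knows his production costs but not the values. His regret is the total profit he loses compared with posting the best prices from the start. We treat two cases.

\textbf{\emph{(Discretized Valuations)}} The values lie in $\{\delta,2\delta,\dots,1\}$. This is the case studied in \cite{ACDKR}. Their algorithm first learns the relevant values exactly and then posts nearly optimal prices, for a total regret of $O(n^2\log(1/\delta))$. We know of no later improvement.

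\textbf{\emph{(Arbitrary Valuations)}} The values are any positive reals, with no known upper or lower bound. Exact learning is now impossible, and a small error in a value can change the purchased bundle completely. This case was left open in \cite{ACDKR}.

For one good and a buyer without a budget, the cautious search of Kleinberg and Leighton \cite{KL} has regret $O(\log\log T)$. Running $n$ copies of it does not solve our problem, for three reasons. First, a purchase compares each good only with the marginal good, and the marginal good changes with the prices. Second, a single round can lose profit of order $n$, so many goods must be tested at once. Third, prices are capped at 1. To measure a highly valued good the merchant must therefore make other goods cheap, and they may then fail to exhaust the budget, in which case he learns nothing.

We keep the other assumptions of \cite{ACDKR}: one divisible unit of each good is available per round, and the same myopic consumer returns with the same budget.

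\subsection{Our Results}

The algorithm rests on a structural fact about the offline problem. Optimal prices have the form $\min(v_i/\theta,1)$ for a \emph{threshold} $\theta$ \cite{ACDKR}. Experiments also need bundles whose price exceeds the budget, so that the consumer is forced to leave something out.

\begin{thmA}[Informal]
There is a monotone path of thresholds and bundles that starts at the optimum. At the point with parameter $b$, the bundle's price exceeds the budget by at least $b$, and its production cost exceeds the optimal cost by at most $b$.
\end{thmA}

Given such a bundle, we search for many values in parallel. Each test has an expected outcome, which is cheap, and a \emph{surprise}, which costs a constant.

\begin{thmB}[Informal]
Given a suitable bundle with regret $O(\kappa n)$, nearly all values below its threshold can be learned to accuracy $\kappa^3$. The regret is $\widetilde O(\kappa^{7/8})\,n$ plus a constant per surprise, and each surprise shrinks the uncertainty about some value by a factor polynomial in $1/\kappa$.
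\end{thmB}

Following the path toward the optimum while learning gives our main result.

\begin{thmC}[Informal]
An efficient deterministic algorithm has total regret $O(n\log\log T)$ for all positive valuations. For discretized valuations its total regret is $O(n\log\log\min\{T,1/\delta\})$.
\end{thmC}

Compared with Theorem 3 of \cite{ACDKR}, this saves a factor of $n$, improves the dependence on $\delta$ exponentially, and makes discretization optional. No further improvement in terms of $n$, $T$ and $\delta$ is possible.

\begin{thmD}[Informal]
For every $n\ge2$, every algorithm has expected total regret $\Omega(n\log\log\min\{T,1/\delta\})$ on some discretized instance.
\end{thmD}

\subsection{Related Work}

The closest work is \cite{ACDKR}. From it we take the model, the threshold form of optimal prices, and the idea of measuring values against the marginal good. Balcan et al.~\cite{BDMUV} learn linear utilities exactly with queries that set both prices and budget. Bei et al.~\cite{Bei} learn from the aggregate demand of several buyers, and Zhang and Conitzer \cite{ZC} learn the values of a $k$-demand buyer. These papers count queries and do not track the profit lost while learning. Roth, Ullman and Wu \cite{RUW} and Ji, Mehta and Telgarsky \cite{JMT} do optimize profit, but for quasi-linear buyers without budgets, and with query bounds polynomial in the inverse accuracy.

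A separate line of work predicts purchases at prices that the learner does not control \cite{BV,ZR,JRRW}; the second model of \cite{ACDKR} belongs to it. Recent optimal bounds for online inverse linear optimization \cite{Sakaue,Gupta} apply there. They measure the consumer's utility for a recommended bundle and do not concern the merchant's profit.

Our tests are modeled on the cautious search of \cite{KL}, where the one-good bound $\Theta(\log\log T)$ is proved. That search was extended to contextual pricing in $d$ dimensions by Paes Leme and Schneider \cite{PLS} and by Liu, Paes Leme and Schneider \cite{LPLS}. The latter obtain regret $O(d\log\log T+d\log d)$, against a lower bound of $\Omega(d\log\log T)$ that combines $d$ independent one-good problems. There one product is sold per round. Here the budget couples all the goods, so our lower bound instead counts purchase histories.

\section{Preliminaries}

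There are $n\ge2$ goods, with known costs $c\in[0,1]^n$ and unknown values $v\in(0,\infty)^n$. The budget $B$ is known. We assume $0<B<n$, since for $B\ge n$ it is optimal to price every good at 1. At prices $p\in[0,1]^n$ the consumer may buy any bundle in
\[
X(p)=\arg\max\{v\cdot x: x\in[0,1]^n,\ p\cdot x\le B\}.
\]
We call $v_i/p_i$ the \emph{bang per buck} of good $i$, with $v_i/0=\infty$. Every $x\in X(p)$ has two standard properties.
\begin{itemize}
\item[(F1)] If $\sum_i p_i\ge B$, then $p\cdot x=B$.
\item[(F2)] Goods of price zero are bought in full. If $x_i>0$ and $x_j<1$, then $v_i/p_i\ge v_j/p_j$.
\end{itemize}

The benchmark is $\OPT=\max_p\max_{x\in X(p)}x\cdot(p-c)$. The maximum exists because the set of such pairs $(p,x)$ is compact when $B>0$. The total regret is
\[
R_T=\sum_{t=1}^T\bigl(\OPT-x^t\cdot(p^t-c)\bigr),
\]
which is $T$ times the per-round regret of \cite{ACDKR}. Put $C^*=B-\OPT\ge0$. A round in which the whole budget is spent has regret $c\cdot x-C^*$.

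A valuation is \emph{$\delta$-discretized} if $v\in\{\delta,2\delta,\dots,1\}^n$, where $1/\delta$ is a known integer. We write $\delta=0$ when no such assumption is made, and set $\Lambda=\min\{T,1/\delta\}$. In upper bounds, $\log\log\Lambda$ is understood to be at least 1.

\section{Maximizing Profit with Doubly Logarithmic Regret}

The merchant uses the first round to fix a unit of value. Let $m=\lfloor B\rfloor+1$, and price every good at $2B/(B+m)$. The consumer buys a total quantity strictly between $m-1$ and $m$. Sort the goods by decreasing quantity bought. Let $S_0$ consist of the first $m-1$ goods, and let $a$ be the next one. Then $0<x_a<1$, so by (F2) the goods in $S_0$ have value at least $v_a$ and all others have value at most $v_a$.

From now on we rescale so that $v_a=1$. For $\theta\ge1$ put $w_i(\theta)=\min(v_i/\theta,1)$. Then
\begin{equation}\label{eq:range}
\sum_i w_i(\theta)\le m-1+n/\theta\le B+n/\theta .
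\end{equation}

\subsection{Nearly Optimal Bundles Offline}

The following path is used only in the analysis.

\begin{thmA}
There is a number $D\in[0,n)$, and for each $b\in[0,D]$ a threshold $\theta_b\ge1$ and a bundle $y^b$, with the following properties.
\begin{enumerate}
\item[(a)] If $v_i>\theta_b$, then $y^b_i=1$. Also $\theta_D=1$, and $y^D_i=1$ whenever $v_i\ge1$.
\item[(b)] $c\cdot y^b\le C^*+b$ and $w(\theta_b)\cdot y^b\ge B+b$.
\item[(c)] If $b\le b'$, then $\theta_{b'}\le\theta_b$, $y^{b'}\ge y^b$, and
$\sum_{i:\,\theta_{b'}<v_i\le\theta_b}(1-v_i/\theta_b)\le b'-b$.
\end{enumerate}
\end{thmA}

\pf
Let $(p,x^*)$ attain $\OPT$. If $\sum_ip_i<B$, then everything is bought and some price can be raised profitably. Hence $p\cdot x^*=B$ and $c\cdot x^*=C^*$. Let $\tau=\min\{v_i/p_i:x_i^*>0\}$. Purchased goods have $p_i\le\min(v_i/\tau,1)$, so (F2) gives
\[
w(\tau)\cdot x^*\ge B,\qquad x_i^*=1\text{ whenever }v_i>\tau .
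\]
If $\tau<1$, then $x^*$ contains the $m$ goods of $S_0\cup\{a\}$, and both statements also hold with $\tau=1$. So we may assume $\tau\ge1$.

Start at $(\theta,y)=(\tau,x^*)$ and lower $\theta$ continuously to 1. Whenever $\theta$ equals some $v_i$, including at the two endpoints, pause and raise $y_i$ continuously to 1. Each term $w_i(\theta)y_i$ is continuous and nondecreasing along this path. The gain $w(\theta)\cdot y-w(\tau)\cdot x^*$ therefore rises continuously from 0 to some $D<n$. Let $(\theta_b,y^b)$ be the last point with gain $b$.

Part (a) and the monotonicity in (c) hold by construction. A coordinate $y_i$ rises only while $w_i(\theta)=1\ge c_i$, so the cost rises by at most the gain. This gives (b). If $\theta_{b'}<v_i\le\theta_b$, then the term of good $i$ is at most $v_i/\theta_b$ at gain $b$ and equals 1 at gain $b'$. Summing gives (c).
\done{Theorem 1}

\subsection{Learning Valuations at Low Regret}

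The merchant keeps an interval $[\ell_i,h_i]$ containing each $v_i$. Its \emph{width} is $h_i-\ell_i$. Initially the interval is $[1,\infty]$ for $i\in S_0$, $[1,1]$ for $a$, and $[0,1]$ otherwise. Intervals only shrink. If $\delta>0$, the possible rescaled values are fractions with denominator at most $1/\delta$, so they are at least $\delta^2$ apart. In that case any interval of width less than $\delta^2$ is immediately replaced by the single value it determines.

The algorithm runs in stages $j=0,1,2,\dots$, with parameters
\[
b=2^{-j}n,\quad \kappa=2^{-j}\kappa_0,\quad k=\kappa n=\kappa_0b,\quad
\epsilon=\kappa^3,\quad M=\kappa^{-1/8},\quad \eta=\kappa^{1/2}.
\]
Here $\kappa_0>0$ is a sufficiently small absolute constant. We use without comment inequalities that hold once $\kappa_0$ is small; none of them depends on the instance. A good is \emph{narrow} if its width is at most $\epsilon$.

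\paragraph{Plans.}
For $\Theta\ge1$ put $\mu(\Theta,y)=\sum_i\min(\ell_i/\Theta,1)\,y_i$. Let $\LP(\Theta)$ be the value of
\begin{equation}\label{eq:lp}
\min_{y\in[0,1]^n} c\cdot y\quad\text{s.t.}\quad \mu(\Theta,y)\ge B+b/2,\qquad
y_i=1\text{ unless $i$ is narrow and }h_i\le\Theta ,
\end{equation}
with value $\infty$ if the program is infeasible. By \eqref{eq:range}, feasibility implies $\Theta\le1/\kappa$.

A \emph{plan} $(\Theta,y,f)$ consists of a threshold, a bundle and an \emph{anchor} good. It comes with a margin $\rho$. We use two kinds.
\begin{itemize}
\item The \emph{LP plan} at $\Theta$ starts from an optimal solution of \eqref{eq:lp} with at most one fractional coordinate. If there is such a coordinate $f$ and $\ell_f\ge\kappa$, then $f$ is the anchor. Otherwise we set the fractional coordinate, if any, to zero and take $f=a$. Thus $\mu(\Theta,y)\ge B+b/2-k$. The margin is $\rho=\kappa^2$.
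\item The \emph{base plan} has $\Theta=1$ and $f=a$, and $y$ is the indicator of $S_0\cup\{a\}$. The margin is $\rho=(m-B)/(4m)$.
\end{itemize}
A good $i\ne f$ is \emph{in} if $y_i=1$ and \emph{out} if $y_i=0$. In both kinds of plan, the anchor and all out goods have $h_i\le\Theta$, and $h_f\le(1+\rho)\ell_f$.

Let $A\not\ni f$ be a set of goods to be tested. Choose positive \emph{trial values} $z_i\in[\ell_i,\Theta]$ for $i\in A$, and $z_f\in[\ell_f,h_f]$. Define
\[
q_i=\frac{z_i}{(1+\rho)\Theta}\quad(i\in A\cup\{f\}),\qquad
q_i=\frac{\min(\ell_i,\Theta)}{(1+2\rho)(1+\rho)\Theta}\quad(i\text{ in and untested}).
\]
To \emph{post at scale} $\lambda\in(0,1)$ is to set $p_i=\lambda q_i$ for these goods, and $p_i=q_i=1$ for the untested out goods.

The anchor's bang per buck then lies in $[\Theta/\lambda,(1+\rho)^2\Theta/\lambda]$. That of an untested in good is strictly larger, and that of an untested out good is strictly smaller. By (F2),
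\begin{equation}\label{eq:order}
\begin{aligned}
x_f>0&\ \Longrightarrow\ \text{all untested in goods are bought in full},\\
x_f<1&\ \Longrightarrow\ \text{no untested out good is bought}.
\end{aligned}
\end{equation}
Also $q\cdot y\ge(1-3\rho)\mu(\Theta,y)$. Hence $q\cdot y>B$ for the base plan, and for an LP plan
\begin{equation}\label{eq:slack}
q\cdot y\ge B+b/2-2k\ge B+2k .
\end{equation}
If $A=\emptyset$, $z_f=\ell_f$ and $\lambda=B/(q\cdot y)$, the consumer buys exactly $y$. We call these the \emph{selling prices} of the plan. In particular, every plan has $c\cdot y\ge C^*$.

\paragraph{Probes.}
A \emph{probe} is one round that tests a set $A$ whose trial values are within a factor 2 of each other. It is \emph{upward} if all goods of $A$ are in, and \emph{downward} if all are out. It has an integer tolerance $g$ with $0\le g\le k$ and $g<|A|$. Put
\[
\pi=\min_{i\in A}q_i,\qquad \sigma=g\pi+\tfrac12\pi q_f\min(k,1).
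\]
An upward probe requires $q\cdot y\ge B+2k$ and posts at scale $\lambda=B/(q\cdot y-\sigma)$. A downward probe posts at scale $\lambda=B/(q\cdot y+\sigma)$. Since $\sigma<2k$ and $g\pi<\sigma<(g+1)\pi$, in both cases $\lambda<1$ and the prices sum to more than $B$.

A tested good is \emph{high} if $x_i>0$ and $x_f<1$, and \emph{low} if $x_i<1$ and $x_f>0$. By (F2), a high good has $v_i/z_i\ge v_f/z_f$, and a low good has $v_i/z_i\le v_f/z_f$. A good that is high or low (or both) is \emph{decided}. A \emph{surprise} is a low good in an upward probe, or a high good in a downward probe.

Algorithm \texttt{Sift} repeats probes until almost all of a set is decided. Algorithm \texttt{Refine} first measures the anchor against $a$, and then measures the other goods against the anchor. Their updates keep $v_i\in[\ell_i,h_i]$, by the two inequalities above. We \emph{charge} each surprise to the good whose interval it updates.

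\begin{namedalg}{Sift(plan, $A$, $z$)}
\begin{algorithmic}
\While{$|A|>\kappa^4n$}
\State $z_f\gets\ell_f$
\If{the goods of $A$ are in and $q\cdot y<B+2k$} \textbf{return}
\EndIf
\State Probe $A$ with $g=\lfloor\min(k,|A|/2)\rfloor$
\State $\ell_i\gets\max(\ell_i,z_i)$ for each high good $i$
\State $h_i\gets\min(h_i,z_ih_f/\ell_f)$ for each low good $i$
\State Remove the decided goods from $A$
\EndWhile
\end{algorithmic}
\end{namedalg}

\begin{namedalg}{Refine(plan)}
\begin{algorithmic}
\While{$d:=h_f-\ell_f>\kappa^6$} \Comment{Skipped if $f=a$}
\State $z_f\gets h_f-d/M$ if $a$ is in, and $z_f\gets\ell_f+d/M$ if $a$ is out
\State Probe $\{a\}$ with $z_a=1$ and $g=0$
\State $h_f\gets z_f$ if $a$ is high, and $\ell_f\gets z_f$ if $a$ is low
\EndWhile
\For{$\lceil2M\ln(8/\kappa^4)\rceil$ passes}
\State $d_i\gets\min(h_i,\Theta)-\ell_i$ for all $i$; call $i$ \emph{active} if $d_i>\epsilon/8$
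\State $z_i\gets\ell_i+d_i/M$ for active in goods, and $z_i\gets h_i-d_i/M$ for active out goods
\State Group the active goods by $y_i$ and $\lfloor\log_2z_i\rfloor$, and \texttt{Sift} each group
\EndFor
\end{algorithmic}
\end{namedalg}

Call a probe \emph{heavy} if it has at least $k/2$ surprises, and \emph{light} otherwise.

\begin{thmB}
Run \emph{\texttt{Refine}} on the base plan or on an LP plan $(\Theta,y,f)$.
\begin{enumerate}
\item[(a)] Afterwards, $\min(h_i,\Theta)-\ell_i\le\epsilon/8$ for all but at most $\epsilon n/8$ goods.
\item[(b)] A probe with $s$ surprises has regret at most $c\cdot y-C^*+3k+2s$. There are $O(M\log^3(1/\kappa))$ light probes.
\item[(c)] If a surprise is charged to a good and changes its width from $W$ to $W'$, then
\begin{equation}\label{eq:shrink}
W\ge\kappa^6\qquad\text{and}\qquad W'\le\kappa^{1/10}\min(W,1/\kappa).
\end{equation}
\end{enumerate}
\end{thmB}

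\pf
We analyze one probe, then \texttt{Sift}, and then \texttt{Refine}.

\begin{lemma}\label{lem:probe}
A probe with $s$ surprises has $c\cdot x\le c\cdot y+3k+2s$. Moreover, either $s>g/2$ or at most $g$ tested goods are undecided.
\end{lemma}

\pf
If $0<x_f<1$, every tested good is decided, so the second claim needs proof only when $x_f\in\{0,1\}$. All tested prices lie in $[\lambda\pi,2\lambda\pi]$, and $p\cdot x=B$. We use \eqref{eq:order} throughout.

\emph{Upward probes.} Here $p\cdot y=B+\lambda\sigma$. If $x_f=0$, then $x\le y$. The undecided goods are the tested goods with $x_i=0$. Their prices total at most $\lambda\sigma$, so there are at most $g$ of them.

If $x_f>0$, the only in goods not bought in full are the $s$ surprises, and
\[
\sum_{i\in A}p_i(1-x_i)=\lambda\sigma+p_f(x_f-y_f)+\sum_{i\text{ out}}x_i .
\]
If $s=0$, this forces $x_f<y_f$, and hence $x\le y$. Suppose $s\ge1$. The last sum is zero if $x_f<1$, and at most $s$ if $x_f=1$. So $c\cdot x\le c\cdot y+1+s\le c\cdot y+2s$. Finally, if $x_f=1$, the identity gives $2\lambda\pi s\ge\lambda\sigma$, so $s>g/2$.

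\emph{Downward probes.} Here $p\cdot y=B-\lambda\sigma$. If $x_f=0$, the out goods bought are exactly the surprises, so $c\cdot x\le c\cdot y+s$. At least $\lambda\sigma$ is spent on them, so $s>g/2$.

If $x_f>0$, all in goods are bought in full, and
\[
p_f(x_f-y_f)+\sum_{i\text{ out}}p_ix_i=\lambda\sigma .
\]
Thus $x_f-y_f\le\min(1,\sigma/q_f)\le k$, where we use $k\ge1$ if $g\ge1$, and $\sigma/q_f\le k$ if $g=0$. If $x_f<1$, then $\sum_{i\text{ out}}x_i\le s$. If $x_f=1$, then $\sum_{i\text{ out}}x_i\le\sigma/\pi$, which is at most $2k$ and less than $g+1$. In this last case the undecided goods have $x_i=1$, so there are at most $g$ of them.
\done{Lemma 1}

\begin{lemma}\label{lem:sift}
\emph{\texttt{Sift}} terminates and makes $O(\log(1/\kappa))$ light probes.
\end{lemma}

\pf
A heavy probe removes at least one good from $A$. Consider a light probe. If at most $g$ goods are undecided, it removes at least half of $A$. Otherwise Lemma~\ref{lem:probe} gives $s\ge(g+1)/2>\min(k/2,|A|/4)$. Since $s<k/2$, it removes more than a quarter of $A$. The loop ends once $|A|\le\kappa^4n$.
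\done{Lemma 2}

In the first loop of \texttt{Refine}, Lemma~\ref{lem:probe} with $g=0$ shows that $a$ is always decided. Each probe multiplies the anchor's width by at most $1-1/M$, and a surprise multiplies it by at most $1/M$. The anchor starts narrow, so the loop makes $O(M\log(1/\kappa))$ probes, and its surprises satisfy \eqref{eq:shrink}. Afterwards the anchor is inactive and $h_f/\ell_f\le1+\kappa^5$.

Now consider the passes. The base plan has no active in goods, and LP plans satisfy \eqref{eq:slack}, so \texttt{Sift} never returns early. Trial values lie in $[\epsilon/(8M),1/\kappa]$, so each pass has $O(\log(1/\kappa))$ groups. There are thus $O(M\log^2(1/\kappa))$ calls to \texttt{Sift}, and the two lemmas give (b).

A low good receives the bound $h_i\le z_i+\kappa^4\le z_i+d_i/(2M)$, and a high good receives $\ell_i\ge z_i$. Hence every decision multiplies $d_i$ by at most $1-1/(2M)$, and a surprise leaves width at most $2d_i/M$. Since $\epsilon/8<d_i\le\min(W,1/\kappa)$ and $2/M\le\kappa^{1/10}$, this gives (c).

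Finally, $d_i\le1/\kappa$ at the start. A good that is decided in every pass in which it is active therefore ends with $d_i\le\kappa^3/8$. Each call to \texttt{Sift} leaves at most $\kappa^4n$ goods undecided, for a total of at most $\epsilon n/8$. This gives (a).
\done{Theorem 2}

\subsection{Putting the Pieces Together}

The full algorithm keeps an \emph{incumbent} price vector, which sells a known bundle of cost $U$. It experiments only with plans of cost at most $U+3b$. Among the LP plans it chooses the one with the largest threshold, because that plan can measure the most goods.

After \texttt{Refine} at $\Theta$, the lower bounds are good enough to raise the threshold by a factor $1+\kappa$. Such steps alone would be too slow. Algorithm \texttt{Jump} tries a step of $1+\eta$, by guessing that the goods whose values are still very uncertain lie above the new threshold.

\begin{namedalg}{Jump($\Theta$)}
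\begin{algorithmic}
\State $\Theta'\gets(1+\eta)\Theta$
\State $A\gets\{i:\ \Theta-\epsilon\le\ell_i<\Theta',\ \ h_i>(1+M\eta)\Theta'\}$
\State Solve \eqref{eq:lp} at $\Theta'$, with $\ell_i$ replaced by $\Theta'$ in $\mu$ for all $i\in A$
\If{its value is at most $U+3b$}
\State Form a plan from the solution as for an LP plan \Comment{All goods of $A$ are in}
\State \texttt{Sift} the set $A$ with $z_i=\Theta'$ for all $i\in A$
\EndIf
\end{algorithmic}
\end{namedalg}

\begin{namedalg}{CautiousPricing($B,c,\delta$)}
\begin{algorithmic}
\State Find $a$ and $S_0$ in the first round, and initialize the intervals
\State Make the selling prices of the base plan the incumbent, and let $U$ be that plan's cost
\For{stage $j=0,1,2,\dots$}
\If{the base plan costs at most $U+3b$} \texttt{Refine} it
\EndIf
\For{$r=1$ to $\lceil\kappa^{-2/3}\rceil$}
\State Post the incumbent for one round
\If{$\LP(\Theta)\le U+3b$ for some $\Theta\ge1$}
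\State $\Theta_r\gets$ the largest such $\Theta$
\State \texttt{Refine} the LP plan at $\Theta_r$, and then run \texttt{Jump}$(\Theta_r)$
\EndIf
\EndFor
\If{$\min_\Theta\LP(\Theta)<U$}
\State Replace the incumbent and $U$ by the selling prices and cost of a minimizing LP plan
\EndIf
\EndFor
\end{algorithmic}
\end{namedalg}

\begin{thmC}
For every instance, every $T$, and every way of breaking ties, Algorithm \emph{\texttt{CautiousPricing}} has $R_T=O(n\log\log\Lambda)$, with an absolute implied constant. It uses $\mathrm{poly}(n)$ arithmetic operations per round if $\delta=0$, and $\mathrm{poly}(n,\log(1/\delta))$ otherwise.
\end{thmC}

\pf
We first show that the algorithm keeps pace with the path of Theorem 1.

\begin{lemma}\label{lem:progress}
At the end of each stage, $U\le C^*+3b$. If $b\le D$, then in addition all but at most $\epsilon n/8$ goods have width at most $\epsilon/8$ or satisfy $\ell_i>\theta_b$.
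\end{lemma}

\pf
We use induction on the stage. At all times $C^*\le U\le c\cdot y^D\le C^*+D$, because $y^D$ contains $S_0\cup\{a\}$. This settles all stages with $b>D$, including stage 0. Suppose $b\le D$, and put
\[
b'=\min(2b,D),\qquad\theta^-=\theta_{b'},\qquad\theta^+=\theta_b .
\]

\emph{Step 1: a feasible bundle.} We claim that when the loop over $r$ begins, all but at most $\epsilon n$ goods are narrow or satisfy both $y^{b'}_i=1$ and $\ell_i\ge\theta^-$. If $2b\le D$, this follows from the previous stage, whose accuracy parameter was $8\epsilon$, and from Theorem 1(a). Otherwise $b'=D$ and $\theta^-=1$. The base plan then costs at most $C^*+2b\le U+3b$, so it has just been refined. Theorem 2(a) handles the goods outside $S_0$, and the goods in $S_0$ satisfy the second alternative.

Let $Y$ be $y^{b'}$ with the exceptional goods raised to 1. Then $c\cdot Y\le C^*+3b$. If $Y_i<1$, then $i$ is narrow and $v_i\le\theta^-$, so $h_i\le\theta^-+\epsilon$. Hence $Y$ meets the second constraint of \eqref{eq:lp} for all $\Theta\ge(1+\kappa)\theta^-$, for the rest of the stage. Since $Y\ge y^b$, we also have $w(\Theta)\cdot Y\ge B+b-k$ for all $\Theta\le(1+\kappa)\theta^+$.

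Define the \emph{deficit} $\Delta(\Theta)=\sum_i\max\{w_i(\Theta)-\ell_i/\Theta,\,0\}$. Then $\mu(\Theta,Y)\ge w(\Theta)\cdot Y-\Delta(\Theta)$, so
\begin{equation}\label{eq:star}
(1+\kappa)\theta^-\le\Theta\le(1+\kappa)\theta^+\ \text{ and }\ \Delta(\Theta)\le b/4
\quad\Longrightarrow\quad \LP(\Theta)\le C^*+3b\le U+3b .
\end{equation}
The same holds for the modified program in \texttt{Jump}, with the deficit computed from the modified lower bounds.

\emph{Step 2: short steps.} Suppose that all but at most $\epsilon n$ goods satisfy $\ell_i\ge\min(v_i,\theta)-\epsilon$. Then $\Delta(\Theta)\le2\epsilon n+k\le b/4$ whenever $1\le\Theta\le(1+\kappa)\theta$. The supposition holds for $\theta=\theta^-$ by Step 1. It holds for $\theta=\Theta_r$ after iteration $r$, by Theorem 2(a). So by \eqref{eq:star}, every $\Theta_r$ is defined, and
\begin{equation}\label{eq:creep}
\Theta_1\ge(1+\kappa)\theta^-,\qquad\Theta_{r+1}\ge(1+\kappa)\min(\Theta_r,\theta^+).
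\end{equation}
Applying \eqref{eq:star} at $(1+\kappa)\theta^-$ at the end of the stage also gives $U\le C^*+3b$.

\emph{Step 3: long steps.} We show that
\begin{equation}\label{eq:jump}
\Theta_r\le(1-6M\eta)\theta^+\quad\Longrightarrow\quad\Theta_{r+1}\ge(1+\eta)\Theta_r .
\end{equation}
Write $\Theta=\Theta_r$, $\Theta'=(1+\eta)\Theta$ and $\Theta''=(1+M\eta)\Theta'$. Let $Z=\{i:\Theta-\epsilon\le v_i\le\Theta''\}$. We have $\Theta-\epsilon>\theta^-$ and $\Theta''\le(1-3M\eta)\theta^+$. Theorem 1(c) therefore gives $3M\eta|Z|\le b$, and so $2\eta|Z|\le b/M$.

During \texttt{Jump}, put $\tilde\ell_i=\Theta'$ for goods still in $A$, and $\tilde\ell_i=\ell_i$ for all others. Let $\tilde\mu$ and $\tilde\Delta$ be computed from $\tilde\ell$. By Theorem 2(a), all but at most $\epsilon n$ goods are narrow or have $\ell_i\ge\Theta-\epsilon$. Consider a good with $\ell_i\ge\Theta-\epsilon$ and $\tilde\ell_i<\Theta'$. Either it never belonged to $A$, or it was found low and has $h_i\le(1+\rho)\Theta'$. In both cases $h_i\le\Theta''$, so $i\in Z$. Also $\ell_i/\Theta'\ge1-2\eta$. Hence throughout \texttt{Jump},
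\[
\tilde\Delta(\Theta')\le2\epsilon n+2\eta|Z|\le2\epsilon n+b/M .
\]
By \eqref{eq:star}, \texttt{Jump} forms a plan and calls \texttt{Sift}.

During this call, $\tilde\mu(\Theta',y)$ decreases only when a good of $Z$ is found low, and by at most $b/M$ in total. Since $q\cdot y\ge(1-3\rho)\tilde\mu(\Theta',y)$, we have $q\cdot y\ge B+b/2-2k-b/M\ge B+2k$. So \texttt{Sift} does not return early, and at most $\kappa^4n$ goods remain in $A$. The true deficit is then $\Delta(\Theta')\le2\epsilon n+b/M+\kappa^4n\le b/4$. Now \eqref{eq:star} proves \eqref{eq:jump}.

\emph{Step 4: counting steps.} By \eqref{eq:range} and Theorem 1(b), $\theta^+\le n/b\le1/\kappa$. By \eqref{eq:jump}, the threshold exceeds $(1-6M\eta)\theta^+$ within $O(\eta^{-1}\log(1/\kappa))$ iterations. By \eqref{eq:creep}, it reaches $(1+\kappa)\theta^+$ within $O(M\eta/\kappa)=O(\kappa^{-5/8})$ more. The total is less than $\kappa^{-2/3}$, so \texttt{Refine} is run at some $\Theta_r\ge(1+\kappa)\theta^+$. Since $\Theta_r-\epsilon/8>\theta^+$, Theorem 2(a) completes the proof.
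\done{Lemma 3}

\begin{lemma}\label{lem:surprises}
In the first $T$ rounds, each good is charged $O(\log\log\Lambda)$ surprises.
\end{lemma}

\pf
Surprises in \texttt{Jump} also satisfy \eqref{eq:shrink}. Indeed, $W>M\eta\Theta'$ and $\kappa^6\le M\eta\Theta'\le1/\kappa$, while $W'\le(1+\rho)\Theta'-\Theta+\epsilon\le2\eta\Theta'$.

Group the stages into epochs, each consisting of the stages with $\kappa\in(\gamma^2,\gamma]$, for $\gamma=\kappa_0,\kappa_0^2,\kappa_0^4,\dots$. A good's first surprise in an epoch leaves width at most $\gamma^{-2}$. Each further surprise requires width greater than $\gamma^{12}$, and multiplies the width by at most $\gamma^{1/10}$. So the good is charged at most 141 surprises per epoch.

A stage lasts at least $\kappa^{-2/3}$ rounds. Hence every stage $j\ge1$ begun by round $T$ has $\kappa\ge T^{-3/2}/2$. The stages with $\kappa>\delta$ therefore meet $O(\log\log\Lambda)$ epochs.

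It remains to treat stages with $\kappa\le\delta$. Suppose a good's first surprise in these stages occurs at $\kappa=\kappa_1$. It leaves width at most $1/\kappa_1$. After 31 more surprises the width is at most $\kappa_1^{2.1}<\delta^2$. The interval then collapses to a point, and the good is never charged again.
\done{Lemma 4}

We now add up the regret. The first round contributes at most $n$. During any stage $U\le C^*+6b$, by Lemma~\ref{lem:progress} for the previous stage, or by $D<n$ in stage 0. So the incumbent has regret at most $6b$, and every plan that is probed costs at most $C^*+9b$.

By Lemma~\ref{lem:probe}, a probe with $s$ surprises has regret at most $10b+2s$. For a heavy probe this is $O(s)$, because $s\ge k/2=\kappa_0b/2$. By Theorem 2(b) and Lemma~\ref{lem:sift}, the number of light probes and incumbent rounds in a stage is
\[
O\bigl(\kappa^{-2/3}M\log^3(1/\kappa)\bigr)=O(\kappa^{-5/6}).
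\]
Apart from the surprises, these rounds contribute $O(b\kappa^{-5/6})=O(n2^{-j/6})$, which sums to $O(n)$ over all stages. The surprises contribute $O(n\log\log\Lambda)$ by Lemma~\ref{lem:surprises}.

For the running time, note that \eqref{eq:lp} is a fractional knapsack problem. Its set of unconstrained goods changes only when $\Theta$ crosses some $h_i$, so $\LP(\Theta)$ is minimized at 1 or at one of these points. For a fixed set of unconstrained goods, the bundle that maximizes $\mu$ at cost at most $U+3b$ is greedy in the order of $c_i/\ell_i$, independently of $\Theta$. Its $\mu$ is continuous and nonincreasing in $\Theta$, with at most $n+1$ pieces of the form $\alpha+\beta/\Theta$. Thus the largest admissible threshold exists and is found with $\mathrm{poly}(n)$ operations. A pass of \texttt{Refine} that makes no probe changes nothing, so the remaining passes can then be skipped. Intervals are collapsed using continued fractions.
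\done{Theorem 3}

\section{A Matching Lower Bound}

The idea is that a merchant with small regret can see only a few different histories. These are too few to locate the valuation as accurately as small regret requires.

\begin{thmD}
There are absolute constants $c_0>0$ and $\Lambda_0$ with the following property. Let $n\ge2$, $\Lambda\ge\Lambda_0$ and $B=\lfloor n/2\rfloor$. There is a cost vector such that every randomized algorithm has $\E[R_T]\ge c_0\,n\log\log\Lambda$ on some valuation, which is $\delta$-discretized if $\delta>0$. This holds even if the consumer is known to break ties by index.
\end{thmD}

\pf
If $\delta=0$, replace it by $1/T$. Let $N=B$, so that $n\le3N$. Goods $1,\dots,N$ are \emph{free}: they have cost 0 and values in $\delta\mathbb Z\cap[1/2,1)$. The other $n-N\ge N$ goods are \emph{fillers}, with cost 1 and value 1. The consumer buys greedily, so at most one good is fractional.

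Let $V=\sum_{i\le N}v_i$. Draw the valuation uniformly from the set $\mathcal V$ of those for which the fractional part of $V$ is at least $1/4$. Each value has at least $1/(2\delta)-1$ possible choices. Given the others, at most $1/(4\delta)+1$ choices of $v_1$ are excluded. Hence $|\mathcal V|\ge(8\delta)^{-N}$. By fixing the merchant's random bits, it suffices to bound the average regret of a deterministic merchant.

\begin{lemma}\label{lem:round}
Consider a round with regret $r$.
\begin{enumerate}
\item[(a)] If all fillers are bought in full, then $r\ge N/2$. Otherwise $p_ix_i\le v_i$ for every free good, and $r\ge\sum_{i\le N}(v_i-p_ix_i)$.
\item[(b)] At most $2r$ free goods have $x_i=0$. If some free good has $x_i<1$, then $r\ge1/4$.
\end{enumerate}
\end{lemma}

\pf
If all fillers are bought, the profit is at most $B-(n-N)\le0$. Otherwise (F2) shows that every purchased free good has $p_i\le v_i$. Fillers never yield positive profit, so the profit is at most $\sum_{i\le N}p_ix_i\le V$. At prices $p=v$, one optimal bundle contains all free goods and yields profit $V$. Thus $\OPT=V\ge N/2$, and (a) follows.

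The first claim of (b) follows from (a), since $v_i\ge1/2$. It also proves the second claim unless a free good is fractional. In that case the budget is exhausted and the number of fillers bought is an integer, so the profit is an integer. Hence $r$ is at least the fractional part of $V$.
\done{Lemma 5}

Let $r_s\ge0$ denote the regret in round $s$.

\begin{lemma}\label{lem:count}
There is an absolute constant $t_0$ such that, for all integers $t$ with $t_0\le t\le\Lambda$,
\[
\E\sum_{s\le t}r_s\ln(s+1)\ \ge\ \frac N{160}\ln t .
\]
\end{lemma}

\pf
We record each round by marking some goods. If all free goods are bought in full, we make no marks. Otherwise we use three symbols: one for each free good with $x_i=0$, one for the fractional good if there is one, and one for the last filler bought in full if there is one.

The order in which fillers are bought depends only on their prices. So the prices and the marks determine the bundle, the fractional amount being fixed by the budget. By induction, the marks of rounds $1,\dots,t$ determine the whole history of those rounds. By Lemma~\ref{lem:round}(b), round $s$ has either no marks or at most $2r_s+2\le10r_s$ marks.

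Give each mark in round $s$ the weight $(s+1)^{-2}$, and give a record the product of the weights of its marks. The total weight of all possible records is at most
\[
\prod_{s\ge1}\bigl(1+3(s+1)^{-2}\bigr)^n\le e^{2n}\le e^{6N}.
\]
Call a valuation \emph{easy} if $\sum_{s\le t}r_s\ln(s+1)\le(N/80)\ln t$. The record of an easy valuation has weight at least $t^{-N/4}$. So the easy valuations produce at most $(e^6t^{1/4})^N$ records.

Fix one such record. For $i\le N$, let $\hat v_i$ be the largest value of $p_i^sx_i^s$ over the rounds $s\le t$ in which not all fillers were bought in full. An easy valuation has a round with $r_s\le N/\sqrt t<N/2$. By Lemma~\ref{lem:round}(a), the vector $\hat v$ is therefore defined, and each easy valuation with this record satisfies
\[
v_i\ge\hat v_i\quad(i\le N),\qquad\sum_{i\le N}(v_i-\hat v_i)\le N/\sqrt t .
\]
Since $\delta\sqrt t\le1$, the number of grid points satisfying these conditions is at most
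\[
\binom{N+\lfloor N/(\delta\sqrt t)\rfloor}{N}\le\Bigl(\frac{2e}{\delta\sqrt t}\Bigr)^N .
\]
The easy valuations thus form at most a fraction $(16e^7t^{-1/4})^N$ of $\mathcal V$. This fraction is at most $1/2$ once $t\ge t_0$.
\done{Lemma 6}

Divide the inequality of Lemma~\ref{lem:count} by $\ln t$, and sum it over all $t\in[t_0,\Lambda]$ of the form $2^{2^i}$. There are $\log_2\log_2\Lambda-O(1)$ such $t$. For each $s$, the coefficients $\ln(s+1)/\ln t$ with $t\ge s$ form a geometric sequence with ratio $1/2$ and first term at most 2, so they sum to at most 4. Therefore
\[
4\,\E[R_T]\ \ge\ \frac N{160}\bigl(\log_2\log_2\Lambda-O(1)\bigr).
\]
Some valuation in $\mathcal V$ has at least this average regret.
\done{Theorem 4}

\section{Conclusion and Future Work}

The minimax regret in the price-setting model is $\Theta(n\log\log\min\{T,1/\delta\})$, and neither discretization nor a lower bound on the positive values is needed for the rate $n\log\log T$. Our rate is a worst case over budgets and costs, and the lower bound uses $B=\lfloor n/2\rfloor$. We do not know the optimal rate when $B$ is much smaller than $n$. The constant in Theorem 3 is very large, and a practical algorithm with the same rate would be useful. We have not addressed the exogenous price model of \cite{ACDKR}, or their questions about several consumers and random budgets.

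\end{document}
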